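\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fr}{frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Graded UFDs of complexity one]{Unique factorization domains with gradings of complexity one over arbitrary fields}
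\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the unique factorization domains $B$ of finite transcendence degree $d$ over a field $k$ which carry an effective $\Z^{d-1}$-grading, with no further assumption on $k$, on $B$ or on the grading. If $k$ is algebraically closed and $B_0=k$, then $B$ is automatically affine and rational, and we give its equations. In the unmixed case these are the trinomial equations of Freudenburg and Nagamine, whose hypothesis that $B$ is affine or unirational is therefore superfluous. In positive characteristic, $B_0=k$ can be weakened to finite generation of $B^*/k^*$. The condition $B_0=k$ also forces $B$ to be affine over finite fields and over perfect large fields, but not over any number field.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $G$ a lattice, and $B=\bigoplus_{g\in G}B_g$ a graded integral domain with $k\subset B_0$. The degrees $g$ with $B_g\ne 0$ form the {\bf weight monoid}. One calls the grading {\bf effective} when this monoid generates $G$, and {\bf unmixed} when it contains no nonzero subgroup. An effective grading has {\bf complexity one} if $\rank G=d-1$, where $d<\infty$ is the transcendence degree of $B$ over $k$.

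The subject of this paper is the class of unique factorization domains (UFDs) with a grading of complexity one. The basic examples are the {\bf trinomial rings}
\[
k[\Delta]=k[T_0,\dots,T_r]/(T_0^{\beta_0}+\lambda_iT_1^{\beta_1}+T_i^{\beta_i})_{2\le i\le r}\qquad (r\ge 1).
\]
Here the $T_i=\{t_{i1},\dots,t_{in_i}\}$ are disjoint nonempty sets of variables, $T_i^{\beta_i}=\prod_jt_{ij}^{\beta_{ij}}$ has positive exponents, the integers $d_i=\gcd_j\beta_{ij}$ are pairwise coprime, and the $\lambda_i\in k^*$ are distinct. Freudenburg and Nagamine characterized these rings as follows.

\begin{theorem}\label{FN} {\rm (\cite{FN}, Theorem 1.2)}
Let $k$ be algebraically closed and let $B$ be a $k$-domain of finite transcendence degree $d\ge 2$. Then $B$ is a polynomial ring $k[\Delta]^{[m]}$ over a trinomial ring if and only if $B$ is an affine or unirational UFD admitting an effective unmixed $\Z^{d-1}$-grading with $B_0=k$.
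\end{theorem}

Four hypotheses appear here: $B$ is affine or unirational, the grading is unmixed, $B_0=k$, and $k$ is algebraically closed. We show that the first can be deleted, and we determine which rings appear when the other three are deleted. For this we need a larger family of equations. Suppose that the following data $\Theta$ are given.
\begin{itemize}
\item[($\Theta$.1)] Integers $r,s\ge 0$ and $n_1,\dots,n_r\ge 0$. Put $n=n_1+\cdots+n_r$.
\item[($\Theta$.2)] Pairwise nonassociate irreducible forms $F_1,\dots,F_r\in k[x,y]$, of degrees $\delta_1,\dots,\delta_r$.
\item[($\Theta$.3)] Vectors $\alpha_i\in\Z^s$ and $\beta_i\in\Z_+^{n_i}$ such that, for each prime number $\ell$, the vectors $(\delta_i,\alpha_i)$ with $\ell\mid d_i$ are linearly independent in $\F_\ell^{s+1}$.
\end{itemize}
If $n_i=0$, we understand that $d_i=0$ and $T_i^{\beta_i}=1$. We call $\Theta$ {\bf form data} over $k$, and set:
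\[
k[\Theta]=k[x,y,u_1^{\pm1},\dots,u_s^{\pm1}][T_1,\dots,T_r]/(F_i(x,y)-u^{\alpha_i}T_i^{\beta_i})_{1\le i\le r}
\]
Over any field, $k[\Theta]$ is an affine rational UFD with a grading of complexity one ({\it Proposition \ref{theta}}). Our main result is the converse.

\begin{theorem}\label{main}
Let $k$ be algebraically closed, and let $B$ be a UFD of finite transcendence degree $d\ge 1$ over $k$ with an effective $\Z^{d-1}$-grading.
\begin{itemize}
\item[{\bf (a)}] If $B_0=k$, then $B$ is affine and rational, and $B\cong_kk[\Theta]^{[m]}$ for form data with all $n_i\ge1$. If the grading is also unmixed, then $B\cong_kk[\Delta]^{[m]}$ for a trinomial ring $k[\Delta]$.
\item[{\bf (b)}] Let $B_0$ be arbitrary. Assume that $k$ has positive characteristic, or that $\fr(B)$ is a finitely generated extension of $k$, or that $\dim_kB<|k|$. The following conditions are equivalent.
\begin{enumerate}
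\item $B\cong_kk[\Theta]^{[m]}$ for some form data $\Theta$ and some $m\in\N$.
\item $B$ is affine.
\item The group $B^*/k^*$ is finitely generated.
\end{enumerate}
\end{itemize}
\end{theorem}

In part (a), and in part (b) in positive characteristic, even the finite generation of the field $\fr(B)$ is part of the conclusion. The third alternative in part (b) covers all countably generated $\C$-algebras. We do not know whether part (b) holds in characteristic zero without one of the last two alternatives. {\it Section \ref{examples}} shows that this depends only on the case $d=1$, in which there is no grading.

The next theorem has none of the four hypotheses. A {\bf generalized curve} over $k$ is a field of transcendence degree one over $k$, not necessarily finitely generated, together with a family of discrete valuations of finite character; see {\it Sections \ref{sections}} and {\it \ref{curves}}.

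\begin{theorem}\label{general}
Let $k$ be any field. Up to graded isomorphism, the UFDs over $k$ with a grading of complexity one are exactly the rings
\[
B=\bigl(R[T_1,\dots,T_r]/(T_i^{\beta_i}-f_i)_{1\le i\le r}\bigr)^{[m]},\qquad R=\bigoplus_{\gamma\in\Gamma}H^0(Y,D(\gamma)),
\]
where:
\begin{itemize}
\item $Y$ is a generalized curve over $k$, $\Gamma$ is a lattice, and $D:\Gamma\to\Div(Y)$ is a homomorphism inducing a surjection onto $\Cl(Y)$;
\item the $f_i$ are pairwise nonassociate homogeneous primes of $R$, and each monomial $T_i^{\beta_i}$ has total degree at least two;
\item for each prime number $\ell$, the degrees of the $f_i$ with $\ell\mid d_i$ are linearly independent in $\Gamma/\ell\Gamma$.
\end{itemize}
The graded ring $B$ determines $Y$, $R$, $m$ and, up to ordering, the pairs $(f_iR,\beta_i)$. In addition:
\begin{itemize}
\item[{\bf (a)}] If $B_0$ is not algebraic over $k$, then $B_0$ is a Dedekind domain or a field, $Y$ is given by its nonzero prime ideals, and $B$ is a finitely generated $B_0$-algebra. Otherwise $B_0$ is a field, which may be taken as ground field.
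\item[{\bf (b)}] If $B_0=k$, then $B$ is affine if and only if $B$ is noetherian, if and only if $Y$ is a regular projective curve with $\Pic^0(Y)$ finite.
\item[{\bf (c)}] $B\cong_kk[\Theta]^{[m']}$ for some $\Theta$ and $m'$ if and only if $B$ is unirational and $B^*/k^*$ is finitely generated.
\end{itemize}
\end{theorem}

Whether $B_0=k$ forces finite generation depends on the arithmetic of $k$. Recall that $k$ is {\bf large} if every smooth $k$-curve with a rational point has infinitely many. Examples are $\R$, $\Q_p$ and $\C((t))$.

\begin{theorem}\label{fields}
Let $k$ be a field.
\begin{itemize}
\item[{\bf (a)}] If $k$ is finite, or perfect and large, then every UFD with a grading of complexity one and $B_0=k$ is affine.
\item[{\bf (b)}] If $k$ is a number field, then for each $d\ge2$ there is a UFD $B$ of transcendence degree $d$ with an effective unmixed $\Z^{d-1}$-grading and $B_0=k$, such that $B$ is not noetherian and $\fr(B)$ is not finitely generated over $k$.
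\end{itemize}
\end{theorem}

{\it Theorem \ref{structure}} describes all graded UFDs, of any complexity, in terms of the valuations which their homogeneous primes induce on the field $K$ of homogeneous fractions of degree zero. The key step for {\it Theorem \ref{main}} is {\it Proposition \ref{line}}, which shows that $K$ is finitely generated, and then that $K\cong k^{(1)}$. {\it Theorem \ref{classify}} derives the equations from this. The proofs of {\it Theorems \ref{main}} and {\it \ref{general}} are completed in {\it Section \ref{one}}. {\it Theorem \ref{fields}} is proved in {\it Section \ref{special}}, where we also list the rings $R$ that occur in part (a) for unmixed gradings.

In \cite{Mori}, Mori described positively $\Z$-graded affine UFDs over any field by means of a Veronese subring and ramification data, and obtained the trinomial equations for $d=2$ over algebraically closed fields. Ishida \cite{Ishida} treated $d=3$.

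In \cite{HHS}, Hausen, Herppich and S\"u{\ss} treated all $d$ for affine rings over algebraically closed fields of characteristic zero. Under the same assumptions, Hausen and Herppich \cite{HH} allowed torsion in the grading group, and Hausen and Wrobel \cite{HW} allowed $B_0\ne k$, provided that the homogeneous units are constant. These papers rest on the presentation of Cox rings due to Hausen and S\"u{\ss} \cite{HS}. {\it Theorem \ref{structure}} is a version of that presentation, and of Mori's, which needs neither a ground field nor finite generation.

In \cite{FN}, the characteristic is arbitrary, and the unirational case is reduced to the affine case by a finiteness theorem of Knop \cite{Knop}. We use neither Knop's theorem nor {\it Theorem \ref{FN}}, but the device of factoring binary forms in two coprime homogeneous elements, used in {\it Theorem \ref{classify}}, is taken from \cite{FN}. Over arbitrary fields, Langlois \cite{Langlois} described normal affine algebras of complexity one by polyhedral divisors; finite generation is a hypothesis there as well.

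\medskip

\noindent{\bf Preliminaries.} For a domain $A$, we write $A^*$ for its unit group, $\fr(A)$ for its field of fractions, and $A^{[m]}$ and $A^{[\pm m]}$ for the polynomial and Laurent polynomial rings in $m$ variables. If $A$ is graded by $G$, these rings are graded by $G\oplus\Z^m$. For a field $K$, put $K^{(m)}=\fr(K^{[m]})$. A $k$-domain is {\bf affine} if it is a finitely generated $k$-algebra, and {\bf unirational} if it embeds in some $k^{(m)}$. A {\bf lattice} is a free abelian group of finite rank, $\Z_+$ is the set of positive integers, and $\Z^{(X)}$ is the free abelian group on a set $X$. A graded isomorphism may involve an isomorphism of the grading groups. Standard facts on curves and their Jacobians are used freely.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gradings and Unique Factorization}\label{gradings}

No ground field is needed in this section.

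\subsection{Homogeneous Fractions}
Let $B$ be a domain with an effective grading by a lattice $G$. Let $B^h$ be the monoid of nonzero homogeneous elements and $H$ the subgroup of $\fr(B)^*$ that it generates. The elements of $H$ of degree zero, together with $0$, form a field $K=K(B)$. The exact sequence
\[
1\to K^*\to H\xrightarrow{\ \deg\ }G\to 0
\]
has a splitting $g\mapsto\chi^g$, which identifies $(B^h)^{-1}B$ with the group algebra $K[G]$. Hence $\fr(B)\cong K^{(\rank G)}$. Over a field $k$, the grading thus has complexity one exactly when ${\rm tr.deg}_kK=1$.

Since $G$ can be totally ordered, divisors of elements of $B^h$ are homogeneous. In particular, units are homogeneous. If $B_0$ is a field, then $\deg$ maps $B^*/B_0^*$ isomorphically onto the maximal subgroup of the weight monoid. In this case $B^*/B_0^*$ is finitely generated, and the grading is unmixed if and only if $B^*=B_0^*$.

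The following criterion is known; see \cite{AA}.

\begin{lemma}\label{criterion}
$B$ is a UFD if and only if $B^h/B^*$ is a free commutative monoid.
\end{lemma}

\begin{proof}
Necessity holds because divisors of homogeneous elements are homogeneous. Conversely, let $P\subset B^h$ represent a basis of $B^h/B^*$. For $p\in P$, the graded ring $B/pB$ has no homogeneous zero divisors, so it is a domain, by comparison of leading terms. Thus $p$ is prime.

Call $b\in B$ primitive if no $p\in P$ divides it. Dividing by the greatest common divisor of the homogeneous components shows that each nonzero element is a homogeneous element times a primitive one. If $b$ is primitive, then $bK[G]\cap B=bB$, since each element of $B^h$ is a unit times a product of primes not dividing $b$. As $K[G]$ is a UFD, we can write $bK[G]=q_1\cdots q_tK[G]$ with $q_i\in B$ primitive and prime in $K[G]$. The product of the $q_i$ is primitive. Intersecting with $B$ shows that each $q_i$ is prime in $B$ and that $bB=q_1\cdots q_tB$.
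\end{proof}

\subsection{Section Rings}\label{sections}

\begin{definition}
A {\bf base} is a pair $Y=(K,V)$, where $K$ is a field and $V$ is a set of surjective valuations $K^*\to\Z$ such that each $a\in K^*$ has $v(a)=0$ for all but finitely many $v\in V$.
\end{definition}

Put $\Div(Y)=\Z^{(V)}$, $\dv(a)=\sum_vv(a)v$ and $\Cl(Y)=\Div(Y)/\dv(K^*)$. For $Z\in\Div(Y)$, put
\[
H^0(Y,Z)=\{a\in K^*\mid\dv(a)+Z\ge0\}\cup\{0\}\quad\text{and}\quad\OO(Y)=H^0(Y,0).
\]
Let $\Gamma$ be a lattice and $D:\Gamma\to\Div(Y)$ a homomorphism such that the induced map $\bar D:\Gamma\to\Cl(Y)$ is surjective. The {\bf section ring} of $D$ is:
\[
R(Y,D)=\bigoplus_{\gamma\in\Gamma}H^0(Y,D(\gamma))\chi^\gamma\subset K[\Gamma]
\]
Two homomorphisms with the same $\bar D$ differ by the divisor of a homomorphism $\Gamma\to K^*$, so they give isomorphic graded rings. If $\bar D$ is bijective, we write $\Cox(Y)$ for $R(Y,D)$. If $\Cl(Y)$ is free, then $\bar D$ splits and $R(Y,D)\cong\Cox(Y)^{[\pm s]}$ for some $s$.

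For normal varieties, the next statement is the factoriality of Cox rings \cite{BH,EKW}.

\begin{proposition}\label{cox}
The ring $R=R(Y,D)$ is a UFD, its grading is effective, $R_0=\OO(Y)$ and $K(R)=K$. Up to units, the homogeneous primes of $R$ are elements $f_v$, one for each $v\in V$, with $\ord_{f_v}|_K=v$. There is an exact sequence:
\[
1\to\OO(Y)^*\to R^*\xrightarrow{\ \deg\ }\Gamma\xrightarrow{\ \bar D\ }\Cl(Y)\to0
\]
\end{proposition}

\begin{proof}
The map $\partial:K^*\times\Gamma\to\Div(Y)$, $a\chi^\gamma\mapsto\dv(a)+D(\gamma)$, is a surjective homomorphism. The monoid $R^h$ is the preimage of the effective divisors, and $R^*=\ker\partial$. Therefore $R^h$ generates $K^*\times\Gamma$, and $R^h/R^*$ is free on elements $f_v$ with $\partial f_v=v$. All assertions follow from this and {\it Lemma \ref{criterion}}.
\end{proof}

\subsection{Monomial Extensions}
Let $R$ be a UFD with an effective $\Gamma$-grading. Let $f_1,\dots,f_r$ be pairwise nonassociate homogeneous primes of $R$, and let $\beta_i\in\Z_+^{n_i}$, where $n_i\ge0$. Put $n=\sum n_i$, and let $d_i$ and $T_i^{\beta_i}$ be as in the {\it Introduction}.

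\begin{definition}
The system $(f,\beta)$ is {\bf admissible} if, for each prime number $\ell$, the degrees of the $f_i$ with $\ell\mid d_i$ are linearly independent in $\Gamma/\ell\Gamma$. It is {\bf reduced} if $\sum_j\beta_{ij}\ge2$ for every $i$.
\end{definition}

The ring
\[
R[f,\beta]=R[T_1,\dots,T_r]/(T_i^{\beta_i}-f_i)_{1\le i\le r}
\]
is graded by $G=(\Gamma\oplus\Z^n)/\langle\rho_1,\dots,\rho_r\rangle$, where $\rho_i=(\deg f_i,-\beta_i)$. The $\beta_i$ have disjoint supports in $\Z^n$. Hence $(f,\beta)$ is admissible if and only if the $\rho_i$ are linearly independent modulo every prime, that is, if and only if $G$ is a lattice of rank $\rank\Gamma+n-r$.

Criteria of the following type go back to Samuel; see \cite{DFN}.

\begin{proposition}\label{extension}
If $(f,\beta)$ is admissible, then $B=R[f,\beta]$ is a UFD, its $G$-grading is effective, and $K(B)\cong K(R)$. If all $n_i\ge1$, then $R=\bigoplus_{g\in\Gamma}B_g$ and $B^*=R^*$, and the distinct homogeneous primes of $B$, up to units, are the $t_{ij}$ and the homogeneous primes of $R$ other than the $f_i$.
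\end{proposition}

\begin{proof}
Assume first that all $n_i\ge1$. Let $\mathcal{M}$ be the set of monomials in the $t_{ij}$ divisible by no $T_i^{\beta_i}$. Then $\mathcal{M}$ is a basis of $R[T_1,\dots,T_r]$ over the polynomial subring $R[T_1^{\beta_1},\dots,T_r^{\beta_r}]$, hence a basis of $B$ over $R$. The group $\Gamma$ embeds in $G$, and the elements of $\mathcal{M}$ have distinct degrees in $G/\Gamma=\bigoplus_i\Z^{n_i}/\Z\beta_i$. So the nonzero homogeneous elements of $B$ are the products $a\mu$ with $a\in R^h$ and $\mu\in\mathcal{M}$, and this expression is unique.

A product of two such elements has the same form, so $B$ is a domain. Factor $a$ in $R$ and replace each $f_i$ by $T_i^{\beta_i}$. This identifies $B^h$ with the product of $R^*$ and the free commutative monoid on the elements listed in the statement. By {\it Lemma \ref{criterion}}, $B$ is a UFD. Two elements of $B^h$ of equal degree have the same $\mu$, so $K(B)=K(R)$. Effectiveness is clear.

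In general, let $I=\{i\mid n_i=0\}$. Apply the first case to the indices outside $I$, obtaining a UFD $B'$ graded by a lattice $G'$. The quotient $G=G'/\langle\deg f_i\rangle_{i\in I}$ is a lattice of rank $\rank G'-|I|$, so $G'=G''\oplus\bigoplus_{i\in I}\Z\deg f_i$ for some $G''\cong G$. Let $A$ be the part of $B'[f_i^{-1}]_{i\in I}$ with degrees in $G''$. Then $B'[f_i^{-1}]_{i\in I}$ is the Laurent polynomial ring over $A$ in the $f_i$, $i\in I$. Thus $A$ is a UFD with an effective $G''$-grading and $K(A)=K(B')$. Finally, $B=B'/(f_i-1)_{i\in I}\cong A$.
\end{proof}

\subsection{The Structure of Graded UFDs}

\begin{theorem}\label{structure}
Let $B$ be a UFD with an effective grading by a lattice $G$. There exist a base $Y=(K(B),V)$, a section ring $R=R(Y,D)$, a reduced admissible system $(f,\beta)$ in $R$ and $m\in\N$ such that $B\cong R[f,\beta]^{[m]}$ as graded rings. The graded ring $B$ determines $Y$, the subring $R$, the integer $m$, and the pairs $(f_iR,\beta_i)$ up to the order of the pairs and of the entries of each $\beta_i$.
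\end{theorem}

\begin{proof}
Put $K=K(B)$, and let $P$ be a set of representatives of the homogeneous primes, so that $H=B^*\times\Z^{(P)}$. Let $P_0$ be the set of $p\in P$ for which $\ord_p$ is trivial on $K$. For $p\notin P_0$, write $\ord_p|_K=e_pv_p$, where $e_p\in\Z_+$ and $v_p$ is a surjective valuation. Let $V$ be the set of the $v_p$. Then $Y=(K,V)$ is a base. For $v\in V$, the set $P_v=\{p\mid v_p=v\}$ is finite, because its elements occur in the factorization of a uniformizer of $v$. Define:
\[
\beta_v=(e_p)_{p\in P_v}\quad\text{and}\quad f_v=\prod_{p\in P_v}p^{e_p}
\]
Each $a\in K^*$ is a unit times $\prod_vf_v^{v(a)}$. So the subgroup $H'\subset H$ generated by $B^*$ and the $f_v$ contains $K^*$, and $H'=\deg^{-1}(\Gamma)$ for a sublattice $\Gamma\subset G$. We have:
\begin{equation}\label{quotient}
G/\Gamma\cong H/H'\cong\Z^{(P_0)}\oplus\bigoplus_{v\in V}\Z^{P_v}/\Z\beta_v
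\end{equation}
This group is finitely generated, and the summand indexed by $v$ is zero exactly when $f_v$ is prime. Therefore $P_0=\{z_1,\dots,z_m\}$ is finite, and $f_v$ is prime except for finitely many valuations $v_1,\dots,v_r$. Put $f_i=f_{v_i}$, $\beta_i=\beta_{v_i}$ and $P_{v_i}=\{t_{i1},\dots,t_{in_i}\}$.

Let $R=\bigoplus_{g\in\Gamma}B_g$. Define $\partial:H'\to\Div(Y)$ by $\partial(B^*)=0$ and $\partial f_v=v$. This map is surjective and restricts to $\dv$ on $K^*$. An element of $H'$ lies in $B$ if and only if its image is effective. Hence $R=R(Y,D)$ for $D(\gamma)=\partial\chi^\gamma$, and the $f_v$ are the homogeneous primes of $R$.

Consider the monomials in the $t_{ij}$ and the $z_j$ which are divisible by no $T_i^{\beta_i}$. Every homogeneous element of $B$ is an $R$-multiple of one of them, and by (\ref{quotient}) their degrees are distinct modulo $\Gamma$. So they form an $R$-basis of $B$. They also form an $R$-basis of $R[f,\beta]^{[m]}$, so the natural map $R[f,\beta]^{[m]}\to B$ is an isomorphism. The corresponding map of grading groups is the identity on $\Gamma$ and is bijective modulo $\Gamma$, by (\ref{quotient}). It is therefore an isomorphism. Since $G$ is a lattice, $(f,\beta)$ is admissible.

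For uniqueness, start from any presentation as in the statement. By {\it Propositions \ref{cox}} and {\it \ref{extension}}, the homogeneous primes of $B$ are the $m$ free variables, the $t_{ij}$, and the $f_v$ with $v\ne v_1,\dots,v_r$, where $v_i$ is the valuation belonging to $f_i$. They induce on $K$ the valuations $0$, $\beta_{ij}v_i$ and $v$, respectively. As the system is reduced, the construction above returns the given data.
\end{proof}

Note that $B_0=\OO(Y)$, that $B^*=R^*$, and that $\Cl(Y)$ is finitely generated, being a quotient of $\Gamma$. We call $Y$ the {\bf base of} $B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generalized Curves}\label{curves}

\subsection{Definition and Basic Properties}

\begin{definition}
A {\bf generalized curve} over $k$ is a base $Y=(K,V)$ such that $K$ is an extension of $k$ of transcendence degree one and each $v\in V$ is trivial on $k$.
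\end{definition}

Fix a generalized curve $Y$. Let $\mathcal{L}$ be the directed set of subfields of $K$ that are finitely generated and of transcendence degree one over $k$. For $L\in\mathcal{L}$, let $C_L$ be the regular projective curve with function field $L$, and write $\dv_L$ for principal divisors on $C_L$. Points of curves will always be closed points.

Since $K$ is algebraic over $L$, each $v\in V$ restricts to $e_L(v)\ord_{\pi_L(v)}$ for some $e_L(v)\in\Z_+$ and some point $\pi_L(v)\in C_L$. The fibers of $\pi_L$ are finite, because $Y$ is a base. Define:
\[
S_L=C_L\setminus\pi_L(V),\qquad \pi_L^*:\Div(C_L)\to\Div(Y),\quad \pi_L^*x=\sum_{\pi_L(v)=x}e_L(v)\,v
\]
Then $\pi_L^*\dv_L(a)=\dv(a)$ for $a\in L^*$, and the kernel of $\pi_L^*$ is $\Z^{(S_L)}$. For $L\subset M$ in $\mathcal{L}$, let $\phi:C_M\to C_L$ be the induced finite morphism. We have:
\[
\pi_L^*=\pi_M^*\phi^*,\qquad\phi^{-1}(S_L)\subset S_M,\qquad\phi_*\phi^*=[M:L]
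\]
If the degrees $[M:L]$ are bounded for some fixed $L$, then $K$ is finitely generated over $k$. By the Riemann--Roch theorem, each $x\in S_L$ is the only pole of some element of $L$. Such an element lies in $\OO(Y)$ and is transcendental over $k$.

\begin{lemma}\label{dichotomy}
If $\OO(Y)$ is algebraic over $k$, then it is the algebraic closure of $k$ in $K$, and $S_L=\emptyset$ for all $L\in\mathcal{L}$. Otherwise $\OO(Y)$ is a Dedekind domain or a field, $\fr(\OO(Y))=K$, and $V$ is the set of valuations given by the nonzero prime ideals of $\OO(Y)$.
\end{lemma}

\begin{proof}
Elements algebraic over $k$ lie in $\OO(Y)$, so the first assertion follows from the preceding remark. Suppose that $t\in\OO(Y)$ is transcendental. Then $\OO(Y)$ contains the integral closure of $k[t]$ in $K$, so its field of fractions is $K$. It is a Krull domain of dimension at most one, hence a Dedekind domain or a field. Each $v\in V$ is the valuation given by its center. If a nonzero prime ideal $\mathfrak{p}$ were not a center, we would have $\mathfrak{p}^{-1}\subset\OO(Y)$, which is impossible.
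\end{proof}

\subsection{Algebraically Closed Ground Fields}
Let $k$ be algebraically closed. For a smooth projective curve $C$ over $k$, the group $\Pic^0(C)$ is divisible, and its $j$-torsion is finite for each $j\ge1$. If two distinct points of $C$ are linearly equivalent, then $C\cong\PP^1$.

\begin{lemma}\label{bounded}
If $k$ is algebraically closed and the cardinalities $|S_L|$, $L\in\mathcal{L}$, have a common finite bound, then $K$ is finitely generated over $k$.
\end{lemma}

\begin{proof}
Choose $L$ with $|S_L|$ maximal, and a point $x\in C_L\setminus S_L$. Let $M\supset L$ be in $\mathcal{L}$. Since $\phi$ is surjective and $\phi^{-1}(S_L)\subset S_M$, maximality gives $S_M=\phi^{-1}(S_L)$. So every point in the support of $\phi^*x$ lies in $\pi_M(V)$. Therefore $[M:L]=\deg\phi^*x$ is at most the sum of the coefficients of $\pi_M^*\phi^*x=\pi_L^*x$. This bound is independent of $M$.
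\end{proof}

\begin{proposition}\label{line}
Assume that $k$ is algebraically closed and that $\Cl(Y)$ and $\OO(Y)^*/k^*$ are finitely generated. Each of the following conditions implies $K\cong_kk^{(1)}$.
\begin{enumerate}
\item $K$ is finitely generated over $k$.
\item $\OO(Y)=k$.
\item $k$ has characteristic $p>0$.
\item $\dim_k\OO(Y)<|k|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and put $C=C_K$ and $S=S_K$. There is an exact sequence:
\[
\OO(Y)^*/k^*\to\Z^{(S)}\to\Pic(C)\to\Cl(Y)\to0
\]
The divisible group $\Pic^0(C)$ maps to zero in the finitely generated group $\Cl(Y)$. So it embeds in the cokernel of the first map. That cokernel is the direct sum of a finitely generated group and a free group, and has no nonzero divisible subgroup. Thus $\Pic^0(C)=0$ and $C\cong\PP^1$.

In the remaining cases it suffices, by {\it Lemma \ref{bounded}}, to bound $|S_L|$. Under (2), every $S_L$ is empty by {\it Lemma \ref{dichotomy}}.

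Assume (3). The set $V$ is nonempty, since $K^*/k^*$ is not finitely generated. Choose $v\in V$ and $t\in K$ with $v(t)=1$, so that $t\notin K^p$. As $|S_L|$ is nondecreasing in $L$, we need only consider $L$ containing $t$. Since $[L:L^p]=p$ and $L\not\subset K^p$, we have:
\begin{equation}\label{pth}
L\cap K^p=L^p
\end{equation}
Consider the $\F_p$-vector space:
\[
\Sigma=\{a\in K^*\mid\dv(a)\in p\Div(Y)\}/(K^*)^p
\]
The map $a\mapsto\frac1p\dv(a)$ sends $\Sigma$ to the $p$-torsion of $\Cl(Y)$, and its kernel is the image of $\OO(Y)^*$. Since $k^*=(k^*)^p$, the hypotheses imply that $\Sigma$ is finite.

Let $x_0,\dots,x_j\in S_L$ be distinct. By divisibility of $\Pic^0(C_L)$, there exist $a_i\in L^*$ and $Z_i\in\Div(C_L)$ with
\[
\dv_L(a_i)=x_i-x_0+pZ_i\qquad(1\le i\le j).
\]
Then $\dv(a_i)=p\,\pi_L^*Z_i$, so $a_i$ defines an element of $\Sigma$. If $\prod a_i^{c_i}$ is a $p$-th power in $K$, then it is a $p$-th power in $L$ by (\ref{pth}), and its order at $x_i$ shows that $p\mid c_i$. So the $a_i$ are linearly independent in $\Sigma$, and $|S_L|\le1+\dim\Sigma$.

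Assume (4). By case (2) we may suppose that $\OO(Y)\ne k$. Then $\kappa=\dim_k\OO(Y)$ is infinite and $\fr(\OO(Y))=K$. Fix $L\in\mathcal{L}$. The field $K$ is the union of a family of at most $\kappa$ fields $M\in\mathcal{L}$ containing $L$. For each of them $|S_M|\le\kappa$, because functions with distinct single poles in $S_M$ are linearly independent elements of $\OO(Y)$. Let $N\subset\Pic(C_L)$ be the subgroup generated by the images of all these sets $S_M$. Then $|N|\le\kappa$.

Suppose that $Z\in\Div(C_L)$ and $\pi_L^*Z=\dv(a)$ with $a\in K^*$. Choose $M$ in the family with $a\in M$. Then $\phi^*Z-\dv_M(a)$ is supported on $S_M$. Applying $\phi_*$ shows that the class of $[M:L]Z$ lies in $N$. Multiplication by a positive integer has finite kernel on $\Pic(C_L)$, so the kernel of $\Pic(C_L)\to\Cl(Y)$ has cardinality at most $\kappa$. Since $\Cl(Y)$ is countable, we get $|\Pic(C_L)|\le\kappa<|k|$. Hence two distinct points are linearly equivalent, and $C_L\cong\PP^1$. The difference of any two points of $S_L$ is now the divisor of a unit of $\OO(Y)$. Therefore $|S_L|\le1+\rank(\OO(Y)^*/k^*)$.
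\end{proof}

\subsection{Arbitrary Ground Fields}
Let $\iota(L)$ denote the {\bf index} of $C_L$, the least positive degree over $k$ of a divisor on $C_L$.

\begin{proposition}\label{index}
Let $k$ be any field. Assume that $\OO(Y)=k$ and that $\Cl(Y)$ is finitely generated.
\begin{itemize}
\item[{\bf (a)}] $\Pic(C_L)$ has finite rank for every $L\in\mathcal{L}$.
\item[{\bf (b)}] If the indices $\iota(L)$ are bounded, then $K$ is finitely generated over $k$.
\end{itemize}
\end{proposition}

\begin{proof}
By {\it Lemma \ref{dichotomy}}, each $\pi_L^*$ is injective. Fix $L_0\in\mathcal{L}$. Given $v\in V$, choose $L\supset L_0$ so large that the finitely many elements of $V$ lying over $\pi_{L_0}(v)$ have distinct and surjective restrictions to $L^*$. Then $v=\pi_L^*(\pi_L(v))$. It follows that:
\[
\Div(Y)=\varinjlim\Div(C_L)\quad\text{and}\quad\Cl(Y)=\varinjlim\Pic(C_L)
\]
The kernel of $\Pic(C_L)\to\Pic(C_M)$ is killed by $[M:L]$. So the kernel of $\Pic(C_L)\to\Cl(Y)$ is a torsion group, which proves (a).

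For $L\supset L_0$, the maps $Z\mapsto\deg Z/[L:L_0]$ are compatible with pullback and define a homomorphism $\Cl(Y)\to\Q$. Its image is finitely generated, so it lies in $\frac1N\Z$ for some $N\ge1$. Hence $[L:L_0]\le N\iota(L)$ for all $L\supset L_0$, which proves (b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Rings $k[\Theta]$}

\begin{proposition}\label{theta}
Let $k$ be any field and $B=k[\Theta]$ for form data $\Theta$ over $k$.
\begin{itemize}
\item[{\bf (a)}] $B$ is an affine rational UFD of dimension $2+s+n-r$, and it has a grading of complexity one with $K(B)=k(x/y)$.
\item[{\bf (b)}] For this grading, $B_0=k$ if and only if all $n_i\ge1$. In that case the grading is unmixed if and only if $s=0$.
\item[{\bf (c)}] If $k$ is algebraically closed, $s=0$ and all $n_i\ge1$, then $B$ is isomorphic to a trinomial ring $k[\Delta]$.
\end{itemize}
\end{proposition}

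\begin{proof}
Grade $R=k[x,y,u_1^{\pm1},\dots,u_s^{\pm1}]$ by $\Z^{s+1}$, giving $x$ and $y$ the first basis vector as degree, and the $u_j$ the others. The elements $f_i=u^{-\alpha_i}F_i$ are pairwise nonassociate homogeneous primes of degree $(\delta_i,-\alpha_i)$. Condition ($\Theta$.3) says that $(f,\beta)$ is admissible, and $B=R[f,\beta]$. So part (a) follows from {\it Proposition \ref{extension}}.

If all $n_i\ge1$, the same proposition gives $B_0=R_0=k$ and $B^*=R^*\cong k^*\times\Z^s$. If some $n_i=0$, then $u^{-\alpha_i}x^{\delta_i}$ and $u^{-\alpha_i}y^{\delta_i}$ lie in $B_0$, and their quotient is transcendental over $k$. This proves (b).

In part (c) the $F_i$ are linear, and ($\Theta$.3) says that the $d_i$ are pairwise coprime. Adjoining a further linear form with $\beta=(1)$ does not change $B$, so we may assume that there are at least two forms. Number them from $0$, and choose coordinates with $F_0=x$ and $F_1=y$. For $i\ge2$ we have $F_i=-c_i(x+\lambda_iy)$, where $c_i,\lambda_i\in k^*$ and the $\lambda_i$ are distinct. Eliminating $x$ and $y$, and rescaling $t_{i1}$ to absorb $c_i$, gives the equations of $k[\Delta]$.
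\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Graded UFDs of Complexity One}\label{one}

\begin{theorem}\label{classify}
Let $k$ be any field and $B$ a UFD over $k$ with an effective grading by a lattice $G$. If $K(B)\cong_kk^{(1)}$ and $B^*/k^*$ is finitely generated, then $B\cong_kk[\Theta]^{[m]}$ as graded algebras, for some form data $\Theta$ and some $m\in\N$.
\end{theorem}

\begin{proof}
Keep the notation of the proof of {\it Theorem \ref{structure}}. Since $\fr(B)$ is purely transcendental over $k$, the group $B^*/k^*$ is torsion free. Let $u_1,\dots,u_s\in B^*$ represent a basis. Write $K=k(\xi/\eta)$, where $\xi,\eta\in B^h$ are coprime and of the same degree $g_0$. Let $\mathcal{F}$ be a set of representatives of the irreducible forms in $k[x,y]$ up to scalars. We identify $\mathcal{F}$ with the set of points of $\PP^1_k$, so that $V\subset\mathcal{F}$. Put $f_F=1$ for $F\in\mathcal{F}\setminus V$.

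\medskip
\noindent{\bf Claim 1.} {\it For each $F\in\mathcal{F}$, the element $F(\xi,\eta)$ is a unit times $f_F$.}

\medskip
\noindent{\it Proof of Claim 1.} Let $p\in P$. By symmetry we may assume that $p\nmid\eta$. Put $t=\xi/\eta$. Then $\ord_pF(\xi,\eta)=\ord_pF(t,1)$, and $\ord_p$ is nonnegative on $k[t]$. So this order is $e_p$ if $p\notin P_0$ and $v_p=F$, and is zero otherwise. This proves {\it Claim 1}.

\medskip
\noindent{\bf Claim 2.} {\it There is an exact sequence
\[
0\to\Z^{(\mathcal{F})}\xrightarrow{\ \psi\ }\Z\oplus H/k^*\xrightarrow{\ \omega\ }G\to0,
\]
where $\psi(F)=(-\delta,F(\xi,\eta))$ for $F$ of degree $\delta$, and $\omega(j,h)=jg_0+\deg h$.}

\medskip
\noindent{\it Proof of Claim 2.} Clearly $\omega$ is surjective and $\omega\psi=0$. An element of $\ker\psi$ gives a homogeneous fraction in $x,y$ of degree zero whose value at $(\xi,\eta)$ is constant. As $\xi/\eta$ is transcendental, the fraction is constant, and the element is zero. If $\omega(j,h)=0$, then $h\eta^j\in k(\xi/\eta)$. So $h$ is the value at $(\xi,\eta)$ of a homogeneous fraction of degree $-j$, and factoring this fraction shows that $(j,h)$ lies in the image of $\psi$. This proves {\it Claim 2}.

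\medskip
By {\it Claim 1}, $\psi$ embeds $\Z^{(\mathcal{F}\setminus V)}$ in the finitely generated group $\Z\oplus B^*/k^*$. So $\mathcal{F}\setminus V$ is finite. Together with the proof of {\it Theorem \ref{structure}}, this shows that $F(\xi,\eta)$ is prime for all $F\in\mathcal{F}$ except finitely many, say $F_1,\dots,F_r$. After rescaling the $F_i$, we have
\[
F_i(\xi,\eta)=u^{\alpha_i}T_i^{\beta_i}\qquad(1\le i\le r),
\]
where $T_i$ is the set of $p\in P$ dividing $F_i(\xi,\eta)$. The sets $T_i$ are disjoint and may be empty. Let $n$ be the sum of their cardinalities. Up to units, the other elements of $P$ are $z_1,\dots,z_m$ and the $F(\xi,\eta)$ with $F\ne F_1,\dots,F_r$.

Let $\Lambda\cong\Z^{1+s+n+m}$ be the subgroup of $\Z\oplus H/k^*$ generated by $\Z$, the $u_j$, the $t_{ij}$ and the $z_j$. Then $\Z\oplus H/k^*$ is the direct sum of $\Lambda$ and the free group on the $\psi(F)$ with $F\ne F_1,\dots,F_r$. By {\it Claim 2}, $G$ is the quotient of $\Lambda$ by the $r$ linearly independent vectors
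\[
\psi(F_i)=(-\delta_i,\alpha_i,\beta_i,0).
\]
Since $G$ is torsion free, these vectors are independent modulo every prime. This is condition ($\Theta$.3). So we have form data $\Theta$, and $G$ is the grading group of $k[\Theta]^{[m]}$.

The assignment $x\mapsto\xi$, $y\mapsto\eta$ gives a graded homomorphism $k[\Theta]^{[m]}\to B$. Its image contains $B^*$ and $P$, so it is surjective. By {\it Proposition \ref{theta}}, both rings are domains of transcendence degree $1+\rank G$ over $k$. Hence the map is an isomorphism.
\end{proof}

\begin{theorem}\label{affine}
Let $k$ be any field, and let $B$ be a UFD with a grading of complexity one and $B_0=k$. Let $Y$ be its base. The following conditions are equivalent.
\begin{enumerate}
\item $B$ is affine.
\item $B$ is noetherian.
\item $Y$ is a regular projective curve and $\Pic^0(Y)$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
A noetherian ring graded by a finitely generated abelian group is a finitely generated algebra over its part of degree zero \cite{GY}. So (1) and (2) are equivalent.

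Assume (1). Then $K\subset\fr(B)$ is finitely generated over $k$, so $Y$ is the curve $C_K$ by {\it Lemma \ref{dichotomy}}. The weight monoid of $B$ is finitely generated. By Gordan's lemma, so is its intersection with $\Gamma$. The image of this intersection under $\bar D$ is the monoid of effective classes in $\Pic(Y)$. Nonzero effective classes have positive degree, so there are only finitely many effective classes of each degree. By the Riemann--Roch theorem, all classes of large degree are effective. Thus $\Pic^0(Y)$ is finite.

Assume (3). It suffices to show that $R=R(Y,D)$ is affine. Choose $\gamma\in\Gamma$ with $D(\gamma)$ of positive degree, hence ample. The subgroup $\Gamma'=\ker\bar D\oplus\Z\gamma$ has finite index in $\Gamma$. By {\it Proposition \ref{cox}}, $R$ has a unit in each degree of $\ker\bar D$. So the part $R'$ of $R$ with degrees in $\Gamma'$ is a Laurent polynomial ring over the affine ring $A=\bigoplus_{j\ge0}H^0(Y,jD(\gamma))$. For each divisor $Z$, the $A$-module $\bigoplus_{j\in\Z}H^0(Y,Z+jD(\gamma))$ is finitely generated. Therefore $R$ is a finitely generated $R'$-module.
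\end{proof}

We can now prove the first two theorems of the {\it Introduction}. We use the standard fact that, if $B$ is an affine $k$-domain and $k$ is algebraically closed in $\fr(B)$, then $B^*/k^*$ is finitely generated.

\begin{proof}[Proof of Theorem \ref{main}]
The base $Y$ of $B$ is a generalized curve with $\OO(Y)=B_0$, and $\Cl(Y)$ is finitely generated.

In part (a), $B^*/k^*$ embeds in $\Z^{d-1}$, and $K\cong k^{(1)}$ by case (2) of {\it Proposition \ref{line}}. {\it Theorem \ref{classify}} gives a graded isomorphism $B\cong k[\Theta]^{[m]}$. The remaining assertions follow from {\it Proposition \ref{theta}}.

In part (b), (1) implies (2), and (2) implies (3). Assume (3). Then $\OO(Y)^*/k^*$ is finitely generated, and one of the cases (3), (1), (4) of {\it Proposition \ref{line}} applies. So $K\cong k^{(1)}$, and {\it Theorem \ref{classify}} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
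By {\it Propositions \ref{cox}} and {\it \ref{extension}}, each ring in the statement is a UFD with an effective grading, and $K(B)$ has transcendence degree one. The converse and the uniqueness are given by {\it Theorem \ref{structure}}.

For part (a), apply {\it Lemma \ref{dichotomy}}. If $B_0$ is not algebraic over $k$, let $\gamma_1,\dots,\gamma_c$ be a basis of $\Gamma$. The $I_j=H^0(Y,D(\gamma_j))$ are invertible fractional ideals of $B_0$, and $R$ is generated over $B_0$ by the finitely generated modules $I_j\chi^{\gamma_j}$ and $I_j^{-1}\chi^{-\gamma_j}$. So $R$ and $B$ are finitely generated $B_0$-algebras.

Part (b) is {\it Theorem \ref{affine}}. In part (c), necessity follows from {\it Proposition \ref{theta}}. Conversely, if $B$ is unirational, then $K\cong k^{(1)}$ by the generalized L\"uroth theorem, which states that over any field $k$ a subfield of $k^{(N)}$ of transcendence degree one over $k$ is a simple extension of $k$; see \cite{Schinzel}, Chapter 1. Now apply {\it Theorem \ref{classify}}.
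\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Graded UFDs over Special Fields}\label{special}

\subsection{Finite Fields and Large Fields}
We need the following result of Fehm and Petersen.

\begin{theorem}\label{FP} {\rm (\cite{FP}, Theorem 1.1)}
If $k$ is large and not algebraic over a finite field, then $J(k)$ has infinite rank for every nonzero abelian variety $J$ over $k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{fields}(a)]
Let $Y$ be the base of $B$. By {\it Lemma \ref{dichotomy}}, $k$ is algebraically closed in $K$. Since $k$ is perfect, each $C_L$ is smooth and geometrically integral.

Suppose that $k$ is algebraic over a finite field. Each $C_L$ is defined over a finite subfield, so it has index one by the theorem of F.~K.~Schmidt. By {\it Proposition \ref{index}(b)}, $K$ is finitely generated, and $Y=C_K$. The group $\Pic^0(Y)$ is finitely generated and torsion, hence finite. So $B$ is affine by {\it Theorem \ref{affine}}.

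Otherwise {\it Theorem \ref{FP}} applies to $k$. Let $J$ be the Jacobian of $C_L$. The group $J(k)/\Pic^0(C_L)$ embeds in the Brauer group of $k$, so it is torsion. By {\it Proposition \ref{index}(a)}, $J(k)$ has finite rank, and therefore $J=0$. Thus every $C_L$ has genus zero and index at most two. By {\it Proposition \ref{index}(b)}, $Y=C_K$. As $\Pic^0(Y)=0$, {\it Theorem \ref{affine}} shows that $B$ is affine.
\end{proof}

\begin{corollary}\label{list}
Let $k$ be finite, or perfect and large. The UFDs with an unmixed grading of complexity one and $B_0=k$ are exactly the rings $R[f,\beta]^{[m]}$, where the $f_i$ are pairwise nonassociate homogeneous primes of $R$, all $n_i\ge1$, the $d_i$ are pairwise coprime, $\gcd(d_i,\deg f_i)=1$, and $R$ is one of the following $\Z$-graded rings.
\begin{enumerate}
\item $k[x,y]$.
\item $k[x,y,z]/(Q)$ for an anisotropic quadratic form $Q$, if $k$ is infinite.
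\item $\Cox(C)$ for one of the eight curves $C$ of positive genus and class number one, if $k$ is $\F_2$, $\F_3$ or $\F_4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $B$ be such a UFD. By the preceding proof, its base $Y$ is a smooth projective curve with $\Pic^0(Y)$ finite. By {\it Proposition \ref{cox}}, the grading is unmixed exactly when $\bar D$ is bijective. So $\Pic(Y)\cong\Z$, $\Pic^0(Y)=0$ and $R=\Cox(Y)$. For $\Gamma=\Z$, admissibility is the stated coprimality condition.

A curve of genus zero is $\PP^1$ or a conic without rational points, which gives (1) and (2). Positive genus is possible only if $k$ is algebraic over a finite field. Over $\F_q$, the Weil bound gives $|\Pic^0|\ge(\sqrt q-1)^{2g}$ for a curve of genus $g$. This excludes positive genus unless $|k|\le4$. Up to isomorphism, there are exactly eight function fields over finite fields with positive genus and class number one (\cite{MS}, Theorem 1.1; see also \cite{SS}). This gives (3). The converse follows from {\it Propositions \ref{cox}} and {\it \ref{extension}}.
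\end{proof}

For instance, case (3) contains the ring $\F_2[x,y,z]/(y^2+yz^3+x^3+xz^4+z^6)$, with $x,y,z$ of degrees $2,3,1$. It is an affine UFD which is not unirational.

\subsection{Number Fields}
The construction for {\it Theorem \ref{fields}(b)} uses two results on elliptic curves.

\begin{theorem}\label{arith}
Let $k$ be a number field.
\begin{itemize}
\item[{\bf (a)}] {\rm (Mazur and Rubin \cite{MR}, Theorem 1.1)} There is an elliptic curve $E$ over $k$ with $E(k)=0$.
\item[{\bf (b)}] {\rm (Clark and Sharif \cite{CS}, Theorem 2)} For every elliptic curve $E$ over $k$ and every integer $\ell>1$, there is an $E$-torsor of period $\ell$ and index $\ell^2$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{fields}(b)]
Choose $E$ with $E(k)=0$, and for each prime number $\ell$ choose an $E$-torsor $X_\ell$ of period $\ell$ and index $\ell^2$. Since its class is killed by $\ell$, there is a morphism $X_\ell\to E$ of degree $\ell^2$ which is equivariant for the isogeny $[\ell]:E\to E$. For squarefree $N\ge2$, let $C_N$ be the fiber product over $E$ of the $X_\ell$ with $\ell\mid N$. The fiber product of the corresponding isogenies $[\ell]$ is $[N]:E\to E$. So $C_N$ is again an $E$-torsor, and $C_N\to E$ has degree $N^2$.

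We have $\Pic^0(C_N)\subset E(k)=0$. As $C_N$ maps to each $X_\ell$ with $\ell\mid N$, its index is divisible by $N^2$. Hence the pullback $D_N$ of the origin of $E$, which has degree $N^2$, generates $\Pic(C_N)$. By {\it Proposition \ref{cox}},
\[
R_N=\bigoplus_{j\ge0}H^0(C_N,jD_N)\chi^j
\]
is a UFD with degree zero part $k$. If $N\mid N'$, pullback makes $R_N$ a graded subring of $R_{N'}$. Let $B$ be the union of the $R_N$. It has transcendence degree two and an effective unmixed $\Z$-grading with $B_0=k$.

By induction on the degree, each homogeneous element of $B$ of positive degree is a product of irreducible homogeneous elements of $B$. Such a factor is irreducible, hence prime, in every $R_N$ containing it, and so it is prime in $B$. By {\it Lemma \ref{criterion}}, $B$ is a UFD. The field $K(B)=\bigcup k(C_N)$ has infinite degree over $k(E)$. So $\fr(B)$ is not finitely generated, and $B$ is not noetherian by {\it Theorem \ref{affine}}. For $d>2$, take $B^{[d-2]}$.
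\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples and a Question}\label{examples}

The first example shows that dropping the unmixed hypothesis from {\it Theorem \ref{FN}} does more than add Laurent variables.

\begin{example}
Let $k$ be algebraically closed. Take $s=2$, the forms $x$, $y$, $-x-y$, the vectors $\alpha_i=(0,0),(1,0),(0,1)$, and $\beta_i=(2)$ for $i=1,2,3$. Condition ($\Theta$.3) holds, so
\[
B=k[u_1^{\pm1},u_2^{\pm1},t_1,t_2,t_3]/(t_1^2+u_1t_2^2+u_2t_3^2)
\]
is a UFD of dimension four with an effective $\Z^3$-grading and $B_0=k$. It is not isomorphic to a Laurent polynomial ring over any $k[\Delta]^{[m]}$. Indeed, the units of $B$ generate the subalgebra $k[u_1^{\pm1},u_2^{\pm1}]$, so such an isomorphism would make $B/(u_1-1,u_2-1)$ a UFD. But $k[t_1,t_2,t_3]/(t_1^2+t_2^2+t_3^2)$ is not a UFD.

The degrees $e_i$ of the $t_i$ form a basis of $\Z^3$, and the maximal subgroup of the weight monoid is generated by $2(e_1-e_2)$ and $2(e_1-e_3)$. The quotient of $\Z^3$ by this subgroup is $\Z\oplus(\Z/2\Z)^2$. The last question in \cite{FN} asks whether such quotients are always torsion free. The answer is thus negative, even for weight monoids of affine UFDs.
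\end{example}

\begin{example}
The elliptic curve $E$ given by $y^2+y=x^3-x$ has $E(\Q)\cong\Z$. So $\Cox(E)$ is a UFD of transcendence degree three over $\Q$, with an effective unmixed $\Z^2$-grading and degree zero part $\Q$. Its field of fractions is finitely generated, but by {\it Theorem \ref{affine}} the ring is not noetherian.
\end{example}

\begin{example}
The finiteness statement in {\it Theorem \ref{main}(a)} does not extend to complexity two. The Cox ring of the blow-up of $\PP^2_\C$ in nine very general points is a rational UFD of transcendence degree twelve, with an effective unmixed $\Z^{10}$-grading and degree zero part $\C$. It is not affine, since the surface contains infinitely many $(-1)$-curves.
\end{example}

It remains to discuss the case left open in {\it Theorem \ref{main}(b)}. Let $k$ be algebraically closed of characteristic zero. Suppose that $B$ is a UFD with a grading of complexity one such that $B^*/k^*$ is finitely generated, and that $B$ is not of the form $k[\Theta]^{[m]}$. By {\it Proposition \ref{line}} and {\it Theorem \ref{classify}}, $B_0\ne k$ and $K$ is not finitely generated. By {\it Lemma \ref{dichotomy}}, $B_0$ is a Dedekind domain with field of fractions $K$ and finitely generated class group. Inverting a suitable element gives a principal ideal domain $A$, with $A^*/k^*$ finitely generated, which is not affine. Conversely, such a ring $A$ would contradict the equivalence in {\it Theorem \ref{main}(b)} for $d=1$. The extra assumption in that theorem can therefore be removed, for all $d$, if and only if the following question has a positive answer.

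\begin{question}
Let $k$ be algebraically closed of characteristic zero, and let $A$ be a principal ideal domain of transcendence degree one over $k$ such that $A^*/k^*$ is finitely generated. Must $A$ be affine?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} D.~D. Anderson and D.~F. Anderson, \emph{Divisibility properties of graded domains}, Canad. J. Math. \textbf{34} (1982), 196--215.

\bibitem{BH} F.~Berchtold and J.~Hausen, \emph{Homogeneous coordinates for algebraic varieties}, J. Algebra \textbf{266} (2003), 636--670.

\bibitem{CS} P.~L. Clark and S.~Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory \textbf{4} (2010), 151--174; arXiv:0811.3019.

\bibitem{DFN} D.~Daigle, G.~Freudenburg and T.~Nagamine, \emph{Generalizations of Samuel's criteria for a ring to be a unique factorization domain}, J. Algebra \textbf{594} (2022), 271--306.

\bibitem{EKW} E.~J. Elizondo, K.~Kurano and K.~Watanabe, \emph{The total coordinate ring of a normal projective variety}, J. Algebra \textbf{276} (2004), 625--637.

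\bibitem{FP} A.~Fehm and S.~Petersen, \emph{Ranks of abelian varieties and the full Mordell--Lang conjecture in dimension one}, arXiv:1912.10710.

\bibitem{FN} G.~Freudenburg and T.~Nagamine, \emph{Affine and unirational unique factorial domains with unmixed gradings}, arXiv:2307.05859.

\bibitem{GY} S.~Goto and K.~Yamagishi, \emph{Finite generation of Noetherian graded rings}, Proc. Amer. Math. Soc. \textbf{89} (1983), 41--44.

\bibitem{HH} J.~Hausen and E.~Herppich, \emph{Factorially graded rings of complexity one}, arXiv:1005.4194.

\bibitem{HHS} J.~Hausen, E.~Herppich and H.~S\"u{\ss}, \emph{Multigraded factorial rings and Fano varieties with torus action}, Doc. Math. \textbf{16} (2011), 71--109.

\bibitem{HS} J.~Hausen and H.~S\"u{\ss}, \emph{The Cox ring of an algebraic variety with torus action}, Adv. Math. \textbf{225} (2010), 977--1012.

\bibitem{HW} J.~Hausen and M.~Wrobel, \emph{Non-complete rational $T$-varieties of complexity one}, Math. Nachr. \textbf{290} (2017), 815--826.

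\bibitem{Ishida} M.-N. Ishida, \emph{Graded factorial rings of dimension 3 of a restricted type}, J. Math. Kyoto Univ. \textbf{17} (1977), 441--456.

\bibitem{Knop} F.~Knop, \emph{\"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit Kompliziertheit eins}, Math. Z. \textbf{213} (1993), 33--36.

\bibitem{Langlois} K.~Langlois, \emph{Polyhedral divisors and torus actions of complexity one over arbitrary fields}, J. Pure Appl. Algebra \textbf{219} (2015), 2015--2045.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010), 541--575.

\bibitem{MS} P.~Mercuri and C.~Stirpe, \emph{Classification of algebraic function fields with class number one}, J. Number Theory \textbf{154} (2015), 365--374.

\bibitem{Mori} S.~Mori, \emph{Graded factorial domains}, Japan. J. Math. \textbf{3} (1977), 223--238.

\bibitem{Schinzel} A.~Schinzel, \emph{Polynomials with special regard to reducibility}, Cambridge University Press, 2000.

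\bibitem{SS} Q.~Shen and S.~Shi, \emph{Function fields of class number one}, arXiv:1412.3505.

\end{thebibliography}

\end{document}
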